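\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\n}{{\sim}}
\newcommand{\hole}{\square}
\newcommand{\both}{\rightleftharpoons}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\DN}{\mathbb{DN}}
\newcommand{\SDM}{\mathbb{SDM}}
\newcommand{\OC}{\mathbb{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\Ru}{\mathcal{R}}

\begin{document}

\title[Normal forms and finite axiomatizability]
{Normal forms and finite axiomatizability for logics of
distributive lattices with negation}
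\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Marcelino and
Rivieccio on finite Hilbert calculi for logics of distributive lattices with
negation. Their negative theorem, which covers the order-preserving logics of
all such lattices and of all Ockham algebras, is obtained by changing one
coordinate of one constant in an algebra of sequences. Their positive theorem
says that a variety of semi-De Morgan algebras, or a subvariety of a Berman
variety, has a finite equational basis exactly when its order-preserving logic
has a finite calculus. We deduce it from a normal form for formulas with one
hole, with no induction on derivations and with effective conversions in both
directions. The same argument axiomatizes the assertional logics, including
those of Berman varieties.
\end{abstract}

\maketitle

\section{Introduction}
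\label{sec:intro}

This note concerns two logics attached to a subvariety $\VV$ of the variety
$\DN$ of distributive lattices with negation: the order-preserving logic
$\vdash^\leq_\VV$, in which the conclusion must lie above the meet of the
premisses, and the $\top$-assertional logic $\vdash^\top_\VV$, which preserves
the value $\top$. Marcelino and Rivieccio~\cite{MR} asked when these logics are
\emph{finitely based}, that is, given by finitely many Hilbert rules. Our
purpose is to prove their main results more simply.

Their negative result is that $\vdash^\leq_\VV$ is not finitely based if $\VV$
is defined by balanced equations and no iterate of the negation is constant in
$\VV$ \cite[Thm.~3.8 and Table~2]{MR}. This applies to $\DN$ and to the variety
$\OC$ of Ockham algebras. Their positive result is that, if $\VV$ lies in the
variety $\SDM$ of semi-De Morgan algebras or in a Berman variety $\OC^m_n$, then
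$\vdash^\leq_\VV$ is finitely based if and only if $\VV$ has a finite equational
basis \cite[Thm.~4.7, Cor.~5.3]{MR}. For $\VV\subseteq\SDM$ they show that
$\vdash^\top_\VV$ is then finitely based too \cite[Cor.~6.6]{MR}. The cases of
De Morgan algebras and of pseudo-complemented distributive lattices had been
treated earlier in~\cite{F97,ReV94}.

The difficulty is that an equation may be applied anywhere inside a formula,
whereas a Hilbert rule applies only to the whole formula. A single equation thus
calls for infinitely many rules, one for each context in which it might be used.
The proof in~\cite{MR} starts from such an infinite calculus. For $\SDM$, it
passes to a second infinite calculus by induction on derivations, and then to a
finite one by a further induction, using a Glivenko-style translation to check
soundness. Berman varieties need another family of derivations, and the
assertional logics need a computation of Leibniz congruences.

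We do the work in the algebras instead, where equations can be used freely. In
$\SDM$, every formula with one hole $\hole$ is equivalent to one of the form
$(s\land\alpha)\lor\beta$, where $s$ is
\[
\hole,\qquad \n(\hole\land\gamma)\qquad\text{or}\qquad
\n(\n(\hole\land\gamma)\land\delta).
\]
In $\OC^m_n$ the same holds with $s=\n^k\hole$ for some $k<2m+n$. Finitely many
equations express that these forms absorb one more connective at the hole. We
\emph{adopt} those equations as rules, so they need not be derived, and
completeness for both logics follows from one Lindenbaum--Tarski construction.

Several ingredients are borrowed. The principle that a finite calculus results
when replacement can be confined to finitely many contexts goes back to
Rautenberg~\cite{R91} and to the finite replacement property of Herrmann and
Rautenberg~\cite{HR92}; Proposition~\ref{prop:compl} is a version of it. A
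related algebraic notion is that of finitely determined syntactic
congruences~\cite{CDFJ}. The contexts above occur, up to small changes, in the
rules of~\cite{MR} and in the description of Leibniz congruences in
\cite[Prop.~6.2]{MR}. The notion of balance and the passage from rules to
equations are also taken from~\cite{MR}. What we add is the normal form
argument, which replaces the derivations and congruence computations of that
paper, and the countermodel for the negative result. None of the cited results
is used in our proofs.

Section~\ref{sec:prel} contains the definitions and the normal form lemma.
The negative result is proved in Section~\ref{sec:neg}, and the positive ones in
Sections~\ref{sec:sdm} and~\ref{sec:ber}. Section~\ref{sec:top} deals with
assertional logics, and Section~\ref{sec:conc} compares the outcome
with~\cite{MR}.

\section{Preliminaries on algebras and logics}
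\label{sec:prel}

\subsection{Algebras}

Let $\Fm$ be the algebra of formulas in the language
$\{\land,\lor,\n,\bot,\top\}$ over denumerably many variables, and let $Fm$ be
its universe. We write $\phi\leq\psi$ for $\phi\land\psi\approx\phi$, and $\n^k$
for $k$ consecutive negations.

\begin{definition}[\cite{Ce99,Sa87,Ber77}]
The variety $\DN$ consists of the bounded distributive lattices with a unary
operation $\n$ satisfying
\[
\n\bot\approx\top,\qquad \n(x\lor y)\approx\n x\land\n y.
\]
Within $\DN$, the variety $\SDM$ is defined by
\[
\n\top\approx\bot,\qquad \n\n(x\land y)\approx\n\n x\land\n\n y,\qquad
\n\n\n x\approx\n x,
\]
and the variety $\OC$ by $\n\top\approx\bot$ and
$\n(x\land y)\approx\n x\lor\n y$. For $m\geq1$ and $n\geq0$, the Berman variety
$\OC^m_n$ is defined within $\OC$ by $\n^{2m+n}x\approx\n^n x$.
\end{definition}

We need just one fact about $\SDM$. Its ``$\leq$'' half is
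\cite[Lemma~2.4(ii)]{MR}.

\begin{lemma}
\label{lem:id}
For all elements $a,b,c$ of a semi-De Morgan algebra,
\[
\n(\n(\n a\land b)\land c)=\n(a\land c)\land\n(\n b\land c).
\]
\end{lemma}

\begin{proof}
The element $\n(d\land c)=\n\n\n(d\land c)=\n(\n\n d\land\n\n c)$ depends on $d$
only through $\n d$. Now $\n(\n a\land b)$ and $a\lor\n b$ have the same
negation, namely $\n a\land\n\n b$. So the left-hand side equals
\[
\n((a\lor\n b)\land c)=\n((a\land c)\lor(\n b\land c))
=\n(a\land c)\land\n(\n b\land c).\qedhere
\]
\end{proof}

A \emph{context} is built like a formula, but has exactly one occurrence of an
extra atom $\hole$. We write $t[\phi]$ for the result of putting a formula or
context $\phi$ in place of $\hole$ in $t$. An \emph{instance} of a context is
obtained by substituting formulas for its variables, leaving $\hole$ alone. For
a set $T$ of contexts, $T^*$ is the set of instances of members of $T$. Two
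contexts are \emph{equivalent} in a variety $\VV$ if $\VV$ satisfies the
equation between them, with $\hole$ read as one more variable.

\begin{definition}
A set $T$ of contexts is a \emph{set of normal forms} for $\VV$ if $\hole\in T$
and every context is equivalent in $\VV$ to a member of $T^*$.
\end{definition}

Such a set clearly serves for all subvarieties of $\VV$ as well. Given a finite
set $S$ of contexts, choose distinct variables $u,v$ not occurring in it and put
\[
T_S:=\{\hole\}\cup\{(s\land u)\lor v: s\in S\}.
\]

\begin{lemma}
\label{lem:nf}
Let $\VV\subseteq\DN$ be a variety, and let $S$ be a finite set of contexts with
$\hole\in S$. Call a context \emph{good} if it is equivalent in $\VV$ to
$(s\land\alpha)\lor\beta$ for some $s\in S^*$ and $\alpha,\beta\in Fm$. If
$\n(s\land u)$ is good for each $s\in S$, then all contexts are good, and so
$T_S$ is a set of normal forms for $\VV$.
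\end{lemma}

\begin{proof}
The context $\hole\approx(\hole\land\top)\lor\bot$ is good, and every context
arises from it by successively taking negations, and meets and joins with
formulas. For $c=(s\land\alpha)\lor\beta$ and $\gamma\in Fm$ we have in $\DN$
\begin{align*}
c\land\gamma&\approx(s\land(\alpha\land\gamma))\lor(\beta\land\gamma),\\
c\lor\gamma&\approx(s\land\alpha)\lor(\beta\lor\gamma),\\
\n c&\approx\n(s\land\alpha)\land\n\beta.
\end{align*}
By the first two lines, meets and joins with formulas preserve goodness. So does
negation, by the third line and the first, since $\n(s\land\alpha)$ is an
instance of a good context and hence good.
\end{proof}

\subsection{Logics}

Let $\VV\subseteq\DN$ be a variety. We put $\Gamma\vdash^\leq_\VV\phi$ if $\VV$
satisfies $\bigwedge\Gamma_0\leq\phi$ for some finite $\Gamma_0\subseteq\Gamma$,
where $\bigwedge\emptyset:=\top$. We put $\Gamma\vdash^\top_\VV\phi$ if every
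homomorphism from $\Fm$ to a member of $\VV$ that sends all of $\Gamma$ to
$\top$ also sends $\phi$ to $\top$. Both are substitution-invariant consequence
relations.

A \emph{rule} $\frac{\Gamma}{\phi}$ has a finite, possibly empty, set of
premisses $\Gamma$ and a conclusion $\phi$. The \emph{two-way rule}
$\phi\both\psi$ is the pair of rules $\frac{\phi}{\psi}$ and
$\frac{\psi}{\phi}$. For a set $\Ru$ of rules, $\Gamma\vdash_\Ru\phi$ means that
$\phi$ belongs to the least superset of $\Gamma$ closed under all substitution
instances of these rules. We say that $\Ru$ \emph{axiomatizes} $\vdash_\Ru$. A
logic, respectively a variety, is \emph{finitely based} if it is axiomatized by
finitely many rules, respectively equations.

One direction of the positive result holds throughout $\DN$ (compare the proof
of \cite[Thm.~4.7]{MR}).

\begin{lemma}
\label{lem:conv}
Let $\VV\subseteq\DN$ be a variety. If $\Ru$ axiomatizes $\vdash^\leq_\VV$, then
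$\VV$ is defined within $\DN$ by the equations $\bigwedge\Gamma\leq\phi$ for
$\frac{\Gamma}{\phi}\in\Ru$. In particular, if $\vdash^\leq_\VV$ is finitely
based, then so is $\VV$.
\end{lemma}

\begin{proof}
These equations define a variety $\WW$ with $\VV\subseteq\WW\subseteq\DN$, and
the rules of $\Ru$ hold in $\vdash^\leq_\WW$. If $\VV$ satisfies
$\phi\approx\psi$, then $\phi$ and $\psi$ are interderivable by $\Ru$, hence in
$\vdash^\leq_\WW$, and so $\WW$ satisfies $\phi\approx\psi$. Thus $\WW=\VV$.
\end{proof}

\section{The order-preserving logics of $\DN$ and $\OC$}
\label{sec:neg}

In this section we show that a balanced variety has a model in which different
depths of a formula are evaluated at different coordinates. Finitely many rules
can then constrain only finitely many coordinates.

\begin{definition}
The \emph{depth} of an occurrence of a variable or constant in a formula is the
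number of negations in whose scope it lies. An equation is \emph{balanced} if
any two occurrences in it of the same variable have the same depth.
\end{definition}

Every equation that is balanced in the sense of \cite[Def.~3.5]{MR} is balanced
in this sense. So are the equations defining $\DN$ and $\OC$.

\begin{theorem}
\label{thm:neg}
Let $\WW\subseteq\DN$ be a variety defined by balanced equations, and suppose
that $\n^kx\approx\n^ky$ fails in $\WW$ for every $k$. Then $\vdash^\leq_\VV$ is
not finitely based for any variety $\VV$ with $\WW\subseteq\VV\subseteq\DN$.
\end{theorem}

\begin{proof}
Let $\Ru$ be a finite set of rules that hold in $\vdash^\leq_\VV$, and let $k$
exceed all depths occurring in $\Ru$. Choose $\A\in\WW$ on which $\n^k$ is not
constant. This map is monotone or antitone, so $\n^k\bot\neq\n^k\top$ in $\A$.
Let $G$ be a principal lattice filter containing exactly one of these two
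elements.

Let $\B$ be the bounded lattice $A^\omega$ with the negation
$(\n w)_i:=\n w_{i+1}$. By induction on $\phi$, coordinate $i$ of the value of
$\phi$ under an assignment $h$ is found by evaluating $\phi$ in $\A$, reading
each occurrence of a variable $x$ at depth $d$ as $h(x)_{i+d}$. In a balanced
equation this gives the same value to all occurrences of $x$. Hence $\B\in\WW$,
and the rules of $\Ru$ preserve the lattice filter $F:=\{w:w_0\in G\}$ under
every assignment in $\B$.

Now obtain $\B'$ from $\B$ by changing coordinate $k$ of the constant $\top$ to
$\bot$. Coordinate $0$ of the value of a formula is computed as before, except
that occurrences of $\top$ at depth $k$ are read as $\bot$. There are no such
occurrences in $\Ru$. So the rules of $\Ru$, and with them all rules derivable
from $\Ru$, preserve $F$ under every assignment in $\B'$.

The formulas $\n^k\top$ and $\n^k\n\bot$ are equal in $\DN$, hence
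interderivable in $\vdash^\leq_\VV$. But their values in $\B'$ have $\n^k\bot$
and $\n^k\top$, respectively, at coordinate $0$, so exactly one of them is in
$F$. Therefore $\Ru$ does not axiomatize $\vdash^\leq_\VV$.
\end{proof}

The condition on $\n^k$ holds whenever $\WW$ contains the two-element Boolean
algebra. For that choice of $\A$, the algebra $\B$ is the familiar Ockham algebra
of binary sequences (cf.~\cite{Ur79,Go81}). Taking $\WW=\OC$ gives the following.

\begin{corollary}
\label{cor:neg}
If $\VV$ is a variety with $\OC\subseteq\VV\subseteq\DN$, then $\vdash^\leq_\VV$
is not finitely based.
\end{corollary}

\section{The logics of semi-De Morgan algebras}
\label{sec:sdm}

In this section we turn a finite set of normal forms into a calculus, and then
apply the construction to $\SDM$.

Let $\VV\subseteq\DN$ be the variety axiomatized by a set $\Eq$ of equations,
and let $T$ be a finite set of normal forms for $\VV$. We may assume that $\Eq$
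and $T$ share no variables. Take a variable $q$ not occurring in $T$, and call
the contexts
\[
\hole\land q,\qquad q\land\hole,\qquad \hole\lor q,\qquad q\lor\hole,\qquad
\n\hole
\]
\emph{basic}. For each $t\in T$ and each basic $b$, choose $c_{t,b}\in T^*$
equivalent in $\VV$ to $t[b]$. Take a variable $p$ occurring in none of these
contexts. The calculus $\Ru(\Eq,T)$ has the following rules:
\begin{gather}
t[b[p]]\both c_{t,b}[p]\qquad(t\in T,\ b\text{ basic}),\tag{N}\\
t[\phi]\both t[\psi]\qquad(t\in T,\ \phi\approx\psi\in\Eq),\tag{E}\\
\frac{}{\ \top\ }\qquad\frac{p\,,\,q}{p\land q}\qquad\frac{p\land q}{q}.\tag{F}
\end{gather}
It is finite if $\Eq$ is. All its rules hold in $\vdash^\leq_\VV$ and in
$\vdash^\top_\VV$, since the two sides of each two-way rule are equal in $\VV$.

\begin{lemma}
\label{lem:cong}
Let $\Theta\subseteq Fm$ be closed under all substitution instances of
\textup{(N)} and \textup{(E)}. Define
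\[
\phi\equiv\psi\quad\text{iff}\quad
\text{for all }t\in T^*,\ \ t[\phi]\in\Theta\Leftrightarrow t[\psi]\in\Theta.
\]
Then $\equiv$ is a congruence of $\Fm$, the set $\Theta$ is a union of
$\equiv$-classes, and $\Fm/{\equiv}\in\VV$.
\end{lemma}

\begin{proof}
Clearly $\equiv$ is an equivalence relation, and $\Theta$ is a union of classes
because $\hole\in T$. Let $\phi\equiv\psi$, and let $b$ be an instance of a basic
context. For each $t\in T^*$, the rules (N) provide $c\in T^*$, depending only
on $t$ and $b$, such that
\[
t[b[\phi]]\in\Theta\ \Leftrightarrow\ c[\phi]\in\Theta\ \Leftrightarrow\
c[\psi]\in\Theta\ \Leftrightarrow\ t[b[\psi]]\in\Theta.
\]
So $b[\phi]\equiv b[\psi]$. Thus each connective respects $\equiv$ in each
argument, and $\equiv$ is a congruence. By (E), it identifies the two sides of
every substitution instance of an equation in $\Eq$. Hence $\Fm/{\equiv}$
satisfies $\Eq$.
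\end{proof}

\begin{proposition}
\label{prop:compl}
The calculus $\Ru(\Eq,T)$ axiomatizes $\vdash^\leq_\VV$.
\end{proposition}

\begin{proof}
Soundness was noted above. Suppose $\Gamma\vdash^\leq_\VV\phi$, so that $\VV$
satisfies $\gamma\approx\gamma\land\phi$ for some finite meet $\gamma$ of members
of $\Gamma$. Let $\Theta$ be the set of formulas derivable from $\Gamma$. By (F),
$\gamma\in\Theta$. By Lemma~\ref{lem:cong}, $\gamma\equiv\gamma\land\phi$, and so
$\gamma\land\phi\in\Theta$. By (F) again, $\phi\in\Theta$.
\end{proof}

\begin{theorem}
\label{thm:sdm}
Every variety $\VV\subseteq\SDM$ has a finite set of normal forms. Consequently,
$\VV$ is finitely based if and only if $\vdash^\leq_\VV$ is.
\end{theorem}

\begin{proof}
Let $S$ consist of
\[
s_0:=\hole,\qquad s_1:=\n(\hole\land y),\qquad
s_2:=\n(\n(\hole\land y)\land z).
\]
Then $\n(s_0\land u)$ and $\n(s_1\land u)$ are instances of $s_1$ and $s_2$. By
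Lemma~\ref{lem:id},
\[
\n(s_2\land u)\approx\n(\hole\land(y\land u))\land\n(\n z\land u),
\]
which is the meet of an instance of $s_1$ with a formula. All three contexts are
therefore good, and $T_S$ is a set of normal forms by Lemma~\ref{lem:nf}. The
equivalence follows from Proposition~\ref{prop:compl} and Lemma~\ref{lem:conv}.
\end{proof}

The proof of Lemma~\ref{lem:nf} computes normal forms, so the calculus is
obtained effectively from $\Eq$. Lemma~\ref{lem:conv} gives the opposite
conversion. Although the argument does not need the rules (N) written out, they
fit in a small table.

\begin{example}
\label{ex:sdm}
Put $t_i:=(s_i\land u)\lor v$, and list the variables of these contexts as
$t_0(u,v)$, $t_1(y,u,v)$ and $t_2(y,z,u,v)$. One may take for $c_{t,b}$ the entry
in row $t$ and column $b$ below, treating $q\land\hole$ and $q\lor\hole$ like
their mirror images.
\[
\begin{array}{c|lll}
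 &\hole\land q&\hole\lor q&\n\hole\\ \hline
\hole&t_0(q,\bot)&t_0(\top,q)&t_1(\top,\top,\bot)\\
t_0&t_0(q\land u,v)&t_0(u,(q\land u)\lor v)&t_1(\top,u,v)\\
t_1&t_1(q\land y,u,v)&t_1(y,\n(q\land y)\land u,v)&t_2(\top,y,u,v)\\
t_2&t_2(q\land y,z,u,v)&t_2(y,\n(q\land y)\land z,u,v)&
t_1(z,\n(\n y\land z)\land u,v)
\end{array}
\]
The table serves for every subvariety of $\SDM$, and each further equation costs
four two-way rules. For instance, adding
\[
t[p\land\n(p\land q)]\both t[p\land\n q]\qquad(t\in\{\hole,t_0,t_1,t_2\})
\]
to the calculus for $\SDM$ yields a finite calculus for the logic of
pseudo-complemented distributive lattices, that is, for intuitionistic logic
without implication.
\end{example}

\section{The logics of Berman varieties}
\label{sec:ber}

For Berman varieties only the choice of $S$ changes.

\begin{theorem}
\label{thm:ber}
Every variety $\VV\subseteq\OC^m_n$ has a finite set of normal forms.
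Consequently, $\VV$ is finitely based if and only if $\vdash^\leq_\VV$ is.
\end{theorem}

\begin{proof}
Let $S:=\{\n^k\hole:0\leq k<2m+n\}$. Since
$\n(\n^k\hole\land u)\approx\n^{k+1}\hole\lor\n u$ and
$\n^{2m+n}\hole\approx\n^n\hole$ hold in $\VV$, Lemma~\ref{lem:nf} applies. The
equivalence follows from Proposition~\ref{prop:compl} and Lemma~\ref{lem:conv}.
\end{proof}

\section{Assertional logics}
\label{sec:top}

Let $\VV$, $\Eq$ and $T$ be as at the start of Section~\ref{sec:sdm}. To pass to
$\vdash^\top_\VV$, we let an asserted formula be exchanged with $\top$ in each
normal form:
\begin{equation}
\frac{p\,,\,t[p]}{t[\top]}\qquad\frac{p\,,\,t[\top]}{t[p]}\qquad(t\in T).\tag{A}
\end{equation}

\begin{theorem}
\label{thm:top}
The calculus $\Ru(\Eq,T)$ together with \textup{(A)} axiomatizes
$\vdash^\top_\VV$.
\end{theorem}

\begin{proof}
The rules (A) are plainly sound. Let $\Theta$ be the set of formulas derivable
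from $\Gamma$, and take $\equiv$ from Lemma~\ref{lem:cong}. By (A), every
$\chi\in\Theta$ satisfies $\chi\equiv\top$. Since $\Theta$ contains $\top$ and is
a union of classes, it is exactly the class of $\top$. So the projection of
$\Fm$ onto $\Fm/{\equiv}\in\VV$ sends all of $\Gamma$ to $\top$, and it sends no
formula outside $\Theta$ to $\top$.
\end{proof}

With the normal forms of Theorems~\ref{thm:sdm} and~\ref{thm:ber}, this gives
the following.

\begin{corollary}
\label{cor:top}
If $\VV$ is a finitely based subvariety of $\SDM$ or of some $\OC^m_n$, then
$\vdash^\top_\VV$ is finitely based.
\end{corollary}

For a variety $\VV\subseteq\SDM$ we also recover \cite[Thm.~6.5]{MR}, according
to which it suffices to add to $\vdash^\leq_\VV$ the two rules
\[
\frac{p\land(\n(p\land y)\lor v)}{\n y\lor v}\qquad\qquad
\frac{p\land(\n(\n y\land z)\lor v)}{\n(\n(p\land y)\land z)\lor v},
\]
both of which clearly hold in $\vdash^\top_\VV$. Indeed, in the notation of
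Example~\ref{ex:sdm}, the rules (A) for $\hole$ and $t_0$ already hold in
$\vdash^\leq_\VV$. So do the second rule for $t_1$ and the first for $t_2$,
because $t_1$ is antitone and $t_2$ is monotone in $\hole$. The remaining two
follow from the displayed rules, since
$t_i\approx(s_i\lor v)\land(u\lor v)$.

\section{Concluding remarks}
\label{sec:conc}

Table~\ref{tab:sum} collects what has been proved. It contains all the results
listed in \cite[Table~2]{MR}, and goes further in two respects. The negative
result passes to every larger subvariety of $\DN$, whether balanced or not.
Corollary~\ref{cor:top} also settles the entry left open there for the
assertional logics of Berman varieties.

\begin{table}[ht]
\begin{tabular}{l|c|c}
Variety $\VV\subseteq\DN$&$\vdash^\leq_\VV$&$\vdash^\top_\VV$\\ \hline
contains a variety $\WW$ as in Theorem~\ref{thm:neg}&no&not treated\\
finitely based, contained in $\SDM$&yes&yes\\
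finitely based, contained in $\OC^m_n$&yes&yes
\end{tabular}
\medskip
\caption{Is the logic finitely based?}
\label{tab:sum}
\end{table}

Our calculi differ from those of~\cite{MR}, and we have not tried to minimize
the number of rules. The proof of Theorem~\ref{thm:neg} relies on a filter that
inspects a single coordinate, so it does not decide whether $\vdash^\top_\DN$ or
$\vdash^\top_\OC$ is finitely based.

\end{document}
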